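# The condition number of large rectangular Vandermonde matrices with random nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf V$ be the $p\times n$ Vandermonde matrix with independent nodes, uniform on the unit circle, and let $n/p\to\kappa\ne1$. We prove that the smallest singular value of $\mathbf V/\sqrt p$ is $p^{-1/\tau+o(1)}$ in probability, where $\tau=|t|$ and $t>-1$ solves $\int_0^\infty e^{-tu}\operatorname{sech}u\,du=\pi/(2\kappa)$. We also prove that the limiting spectral distribution of $\mathbf V\mathbf V^*/p$ gives mass $x^{\tau/2+o(1)}$ to $(0,x]$. Consequently, the noise amplification of trigonometric least squares with random samples passes from infinite to finite at the oversampling ratio $\pi/(4-\pi)$.

## 1 Introduction

Draw $z_1,\dots,z_n$ independently and uniformly from the unit circle $\mathbb T$, and form the $p\times n$ matrix

$$
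\mathbf V=\begin{pmatrix}1&1&\cdots&1\\ z_1&z_2&\cdots&z_n\\ \vdots&\vdots&&\vdots\\ z_1^{p-1}&z_2^{p-1}&\cdots&z_n^{p-1}\end{pmatrix}.
$$

The matrix $\mathbf S:=\frac1p\mathbf V\mathbf V^*$ is Hermitian Toeplitz, and its entries are empirical Fourier coefficients of the nodes. It has $q:=\min\{p,n\}$ positive eigenvalues $\lambda_1\ge\dots\ge\lambda_q$.

When $n>p$, the eigenvalue $\lambda_q$ measures how stably a trigonometric polynomial can be recovered from random samples. When $n<p$, it measures how stably the amplitudes of $n$ point sources can be recovered from $p$ Fourier coefficients. Both uses lead to the question of how small $\lambda_q$ is when $n$ is proportional to $p$.

We answer this question for every limiting ratio $\kappa=\lim n/p\neq1$. The decay is polynomial, and one equation gives the exponent on both sides of $\kappa=1$. Two natural guesses turn out to be wrong. The largest gap between nodes suggests $\lambda_q\approx p^{-\pi/\kappa}$ for $\kappa>1$, and the closest pair of nodes suggests $\lambda_q\approx p^{-2}$ for $\kappa<1$. The true decay is strictly faster in both cases.

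Earlier work falls into three groups. The first studies random sampling. Bass and Gröchenig (2004), Gröchenig, Pötscher and Rauhut (2007), and Cohen, Davenport and Leviatan (2013) give conditions for a bounded condition number, the best of which is $n\ge Cp\log p$. Bass and Gröchenig (2010) show that a homogeneous Poisson process is almost surely not a stable sampling set for band-limited functions. The recent sampling inequalities of Burstein, Iosevich and Krause (2026) for sparse polynomials also use logarithmic oversampling.

The second group treats deterministic nodes that are separated (Moitra, 2015) or arranged in clusters (Batenkov et al., 2020; Li and Liao, 2021). Random nodes at a fixed positive density are not separated, and the configurations that matter below contain of order $\log p$ nodes.

The third group, which is closest to this paper, treats $\mathbf V$ as a random matrix. Ryan and Debbah (2009) compute the limiting moments. Tucci and Whiting (2011) prove that the limiting spectral distribution exists and that $\lambda_1$ grows at most logarithmically. For square matrices, Tucci and Whiting (2014) bound the smallest singular value by $p\exp\{-C\sqrt p\}$, and their simulations suggest an atom of the limiting distribution at zero. For rectangular matrices, Nordio, Chiasserini and Viterbo (2007) fit a power law near zero numerically. We know of no previous determination of that power, or of the exponent of $\lambda_q$, for any $\kappa\ne1$.

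Our starting point is an idea of Onatski and Kargin (2024), who study Toeplitz and circulant matrices with Gaussian entries. They test the matrix on many translates of a window that is localized in both time and frequency, constructed following Barnett (2022). This turns the smallest eigenvalue into a minimum over nearly independent local trials. We place such windows along the set of nodes. To obtain an exact exponent, we solve the local problem sharply and show that the localization loses nothing in either direction.

Section 2 states the results and explains the proofs. Section 3 evaluates the exponent. Section 4 gives the proofs, and Section 5 lists what remains open. Four lemmas are proved in the Appendix.

## 2 Main results and proof outlines

Throughout, $p\to\infty$ and $n/p\to\kappa\in(0,\infty)$. For $t>-1$, put

$$
\beta(t):=\frac2\pi\int_0^\infty\frac{e^{-tu}}{\cosh u}\,du .
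$$

This function decreases from $\infty$ to $0$, and $\beta(0)=1$. Let $t_*$ be the root of $\kappa\beta(t)=1$, and set $\tau=\tau(\kappa):=|t_*|$. Then $t_*>0$ for $\kappa>1$, and $-1<t_*<0$ for $\kappa<1$.

**Theorem 1.** *If $\kappa\ne1$, then*

$$
\frac{\log\lambda_q}{\log p}\longrightarrow-\frac2\tau\qquad\text{in probability.}
$$

*The condition number $\sqrt{\lambda_1/\lambda_q}$ of $\mathbf V$ equals $p^{1/\tau+o_{\mathrm P}(1)}$.*

Let $\nu$ be the weak limit of the expected empirical distribution of $\lambda_1,\dots,\lambda_q$. Our proofs apply to any weak limit point, so they do not use the existence of the limit.

**Theorem 2.** *If $\kappa\neq1$, then $\nu([0,x])=x^{\tau/2+o(1)}$ as $x\downarrow0$.*

For $\kappa>1$, the integral $\int x^{-1}d\nu$ is the limit of $\frac1p\mathbb E\operatorname{tr}(\mathbf S+\rho I)^{-1}$ as $p\to\infty$ and then $\rho\downarrow0$. It describes the average amplification of noise by least squares.

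**Corollary 3.** *The integral $\int x^{-1}d\nu$ is finite if $\kappa>\pi/(4-\pi)$ and infinite if $1<\kappa<\pi/(4-\pi)$. If $\kappa=1$, then $\nu(\{0\})=0$.*

**Proof outlines.** Both theorems follow from a count of small eigenvalues for Poisson nodes. Write $e(x):=e^{2\pi\mathrm ix}$ and $z_j=e(x_j/p)$ with $x_j\in\mathbb R/p\mathbb Z$. Let $\mathcal T$ be the span of the functions $e(jx/p)$, $0\le j<p$, with the norm of $L^2[0,p]$. For $f\in\mathcal T$ and any real $x$,

$$
\|f\|^2=\sum_{i=0}^{p-1}|f(x+i)|^2,\qquad \sum_{i=0}^{p-1}\max_{[i,i+1]}|f|^2\le C\|f\|^2. \tag{1}
$$

The inequality follows from $\max_{[i,i+1]}|f|^2\le2\int_i^{i+1}(|f|^2+|f'|^2)$ and $\|f'\|\le2\pi\|f\|$.

For a finite set $X\subset\mathbb R/p\mathbb Z$, let $R:\mathcal T\to\ell^2(X)$ be the restriction map. When $X=\{x_1,\dots,x_n\}$, its matrix is $\mathbf V^\top/\sqrt p$. Let $N(L)$ be the number of eigenvalues in $[0,e^{-2L}]$ of $R^*R$ if $\kappa>1$, and of $RR^*$ if $\kappa<1$.

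**Proposition 4.** *Let $X$ be a Poisson process of intensity $\kappa\ne1$ on $\mathbb R/p\mathbb Z$, and let $\eta>0$. For all sufficiently large $L$ and all $p\ge L^2$,*

$$
pe^{-(\tau+\eta)L}\le\mathbb EN(L)\le pe^{-(\tau-\eta)L},
$$

$$
\Pr(N(L)=0)\le\exp\{-pe^{-(\tau+\eta)L}\}+pe^{-L^2}.
$$

**About the localization.** We multiply by a window that has a small bandwidth and is exponentially small outside an interval of length $M\asymp L$. We then wrap that interval onto a circle. This reduces Proposition 4 to a problem about polynomials of degree $d\asymp L$, in which polynomial factors in $d$ are harmless. Spending a little bandwidth to gain decay is a device of Beurling (1989).

Let $m$ be normalized arc length on $\mathbb T$. Let $\mathcal P_d$ be the polynomials of degree at most $d$, with the maximum norm on $\mathbb T$. For a finite set $Z\subset\mathbb T\setminus\{1\}$, define

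$$
A_d(Z):=\sup\{\|g\|_\infty:\ g\in\mathcal P_d,\ |g|\le1\text{ on }Z\},
$$

$$
B_d(Z):=\inf\{\|g\|_\infty:\ g\in\mathcal P_d,\ g(1)=1,\ g=0\text{ on }Z\}.
$$

Either quantity may be infinite.

**Proposition 5.** *Let $Z$ be a Poisson process of intensity $\kappa d\,m$ on $\mathbb T$. Put $D:=A_d(Z)$ if $\kappa>1$, and $D:=B_d(Z)$ if $\kappa<1$. For every $\eta>0$ there is $\ell_0>0$ such that, for each $\ell\in(0,\ell_0)$ and all sufficiently large $d$,*

$$
e^{-(\tau+\eta)\ell d}\le\Pr(D>e^{\ell d})\le e^{-(\tau-\eta)\ell d}.
$$

**About the local problem.** By minimax duality, $\log D$ is essentially a supremum of linear statistics of $Z$ over a family of logarithmic potentials. This is a dual form of the constrained equilibrium problem of Rakhmanov (1996). Each potential is the real part of a holomorphic function with values in a strip of width $\pi$. A harmonic comparison function on the strip bounds the Laplace transforms of all these statistics at once, and the Poisson kernel of the strip produces $\beta$. The comparison is in the spirit of the sharp inequalities for conjugate functions of Davis (1974) and Baernstein (1978). The Green function of the complement of an arc attains the bound.

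## 3 Values of the exponent

The substitution $y=e^{-u}$ gives $\beta(t)=\frac4\pi\int_0^1y^t(1+y^2)^{-1}dy$. Some values are listed below.

| $\kappa$ | $0.453$ | $1.611$ | $\frac{\pi}{2\log2}\approx2.266$ | $\frac{\pi}{4-\pi}\approx3.660$ | $\frac{\pi}{2-2\log 2}\approx5.119$ |
|---|---|---|---|---|---|
| $t_*$ | $-1/2$ | $1/2$ | $1$ | $2$ | $3$ |
| exponent $1/\tau$ of the condition number | $2$ | $2$ | $1$ | $1/2$ | $1/3$ |

For $\kappa>1$, the inequality $\beta(t)<2/(\pi t)$ gives $1/\tau>\pi/(2\kappa)$. The two sides are asymptotically equal as $\kappa\to\infty$. For $\kappa<1$ we have $1/\tau>1$, and $1/\tau=1+4\kappa/\pi+O(\kappa^2)$ as $\kappa\to0$. Thus the two guesses of the Introduction are correct only in these limits. As $\kappa\to1$, we have $1/\tau\sim4\mathsf C/(\pi|\kappa-1|)$, where $\mathsf C$ is Catalan's constant.

The proof also exhibits configurations that attain the exponent. They occupy an interval of length of order $\log p$. After rescaling this interval to $[-1,1]$, their limiting intensity is

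$$
\kappa\left(\frac{|x|}{1+\sqrt{1-x^2}}\right)^{t_*}.
$$

This is a gradual depletion of nodes when $\kappa>1$, and a gradual accumulation when $\kappa<1$.

## 4 Proof details

### 4.1 Proof details for Proposition 5

For $\delta>0$, define on $\mathbb T\times\mathbb T$ the smoothed logarithmic kernel

$$
k(z,y):=\tfrac12\log(\delta^2+|z-y|^2)=\log|1-rz\bar y|+\delta'.
$$

Here $r\in(0,1)$ solves $r^{-1/2}-r^{1/2}=\delta$, and $\delta':=\frac12\log(1/r)\le\delta/2$. In each variable, $k$ has oscillation $\Lambda:=\frac12\log(1+4/\delta^2)$ and total variation $2\Lambda$. For a probability measure $\mu$ on $\mathbb T$ and a point $x\in\mathbb T$, put

$$
W_{\mu,x}(z):=\int k(z,y)\,d\mu(y)-k(z,x),\qquad \varrho(z):=k(z,1)-\log|z-1|\ge0.
$$

The functions $W_{\mu,x}$ have mean zero, are bounded by $\Lambda$, and are uniformly Lipschitz. We use the two families

$$
\mathcal G:=\{a+W_{\mu,x}:\ |a|\le\Lambda\},\qquad \mathcal G':=\{W_{\mu,1}-\min W_{\mu,1}+\varrho\}.
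$$

Write $\bar G:=\int G\,dm$ and $G_+:=\max\{G,0\}$. The first lemma is the source of the exponent.

**Lemma 1.** *(a) If $G\in\mathcal G$, $\bar G>0$ and $t>0$, then*

$$\int(1-e^{-tG_+})\,dm\ge\beta(t)(1-e^{-t\bar G}).$$

*(b) If $G\in\mathcal G'$ and $0<t<1$, then*

$$\int(e^{tG}-1)\,dm\le\beta(-t)(e^{t\bar G}-1).$$

The next two lemmas are deterministic and bound $A_d$ and $B_d$ from both sides.

**Lemma 2.** *(a) If $|Z|\ge d+1$ and the arc distances between points of $Z$ are at least $s$, then*

$$
\log A_d(Z)\le\sup_{G\in\mathcal G}\Big\{(d+1)\bar G-\sum_{z\in Z}G_+(z)\Big\}+\frac{\pi^2\delta}{2s}+4\Lambda+\log(d+1).
$$

*(b) If $|Z|\le d$, then*

$$
\log B_d(Z)\le\sup_{G\in\mathcal G'}\Big\{\sum_{z\in Z}G(z)-d\bar G\Big\}+\delta d+4\Lambda .
$$

**Lemma 3.** *For $a>0$, let $G_a(e^{\mathrm i\varphi}):=\operatorname{arcosh}\max\{1,\sinh a\,|\cot(\varphi/2)|\}$, and put $Y:=da-\sum_{z\in Z}G_a(z)$. Then*

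$$
\log B_d(Z)\ge-Y,\qquad \log A_d(Z)\ge Y-3\log(1+|Z|)-C_a,
$$

*where $C_a$ depends only on $a$.*

**Step 1: the upper bound for $\kappa>1$.** We may assume $\eta<\tau$. Put $t_0:=\tau-\eta/2$, and choose $\kappa'<\kappa$ with $\kappa'\beta(t_0)>1$. In particular, $\kappa'>1$.

We first thin $Z$ to a separated set. Divide $\mathbb T$ into $J=\lceil d/\gamma\rceil$ equal arcs, and delete the final $\gamma$-fraction of each. Keep the first point of $Z$, if there is one, in what remains of each arc. The resulting set $Z'$ has separation $s=2\pi\gamma/J$, and $A_d(Z)\le A_d(Z')$.

The arcs are occupied independently, with probability $\pi_0=1-e^{-\kappa(1-\gamma)d/J}$. Fix $\gamma$ so small that $\pi_0J\ge\kappa'd$ for large $d$. Then $\Pr(|Z'|\le d)\le e^{-c_1d}$ for some $c_1>0$.

By the Arzelà–Ascoli theorem, $\mathcal G$ contains a finite $\delta$-net in the uniform norm, which does not depend on $d$. Suppose that $|Z'|>d$ and $A_d(Z')>e^{\ell d}$, with $d$ large. By Lemma 2(a), some $G$ in the net satisfies

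$$
d\bar G-\sum_{z\in Z'}G_+(z)\ge\ell'd,\qquad \ell':=\ell-C_\gamma\delta . \tag{2}
$$

We take $\delta$ so small that $\ell'>0$. Then (2) requires $\bar G>0$.

For $0<t\le t_0$, independence of the arcs and the Lipschitz property of $G$ give

$$
\mathbb E\exp\Big\{-t\sum_{Z'}G_+\Big\}\le\exp\Big\{-\kappa'd\int(1-e^{-tG_+})\,dm+O(1)\Big\}.
$$

Set $\Delta(y):=\kappa'\beta(t_0)(1-e^{-y})-y$. By Markov's inequality, Lemma 1(a), and $\beta(t)\ge\beta(t_0)$, the probability of (2) is at most

$$
\exp\{-d\,[t\ell'+\Delta(t\bar G)]+O(1)\}. \tag{3}
$$

Since $\Delta(0)=0$ and $\Delta'(0)>0$, there is $y_0>0$ such that $\Delta>0$ on $(0,y_0]$. This $y_0$ does not depend on $\delta$ or $\ell$. With $t=\min\{t_0,y_0/\bar G\}$, the bracket in (3) is at least $\min\{t_0\ell',\Delta(y_0)\}$.

Take $\ell_0$ with $\tau\ell_0<\min\{c_1,\Delta(y_0)\}$. Given $\ell<\ell_0$, take $\delta$ so small that $t_0\ell'>(\tau-\eta)\ell$. A union bound over the net completes this step.

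**Step 2: the upper bound for $\kappa<1$.** Again put $t_0:=\tau-\eta/2$. Now $\kappa\beta(-t_0)<1$ and $\Pr(|Z|>d)\le e^{-c_1d}$. The family $\mathcal G'$ has a finite $\delta$-net, because $\mathcal G'-\varrho$ is bounded and uniformly Lipschitz.

If $|Z|\le d$ and $B_d(Z)>e^{\ell d}$, with $d$ large, then Lemma 2(b) gives an element of the net with

$$
\sum_ZG-d\bar G\ge\ell'd,\qquad\ell':=\ell-4\delta.
$$

We have $\mathbb E\exp\{t\sum_ZG\}=\exp\{\kappa d\int(e^{tG}-1)\,dm\}$. By Lemma 1(b), the probability of the displayed event is therefore at most (3), now with $\Delta(y):=y-\kappa\beta(-t_0)(e^y-1)$. Once more $\Delta(0)=0$ and $\Delta'(0)>0$, so the argument ends as in Step 1.

**Step 3: the lower bound.** The variable $Y$ of Lemma 3 is distributed as a sum of $d$ independent copies of one random variable. Since

$$
m\{G_a>u\}=\frac2\pi\arctan\frac{\sinh a}{\cosh u},\qquad u\ge0,
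$$

the logarithmic moment generating function of that variable is $a\,\Xi_a(t)$, where

$$
\Xi_a(t):=t-\kappa t\int_0^\infty e^{-tu}\frac{2}{\pi a}\arctan\frac{\sinh a}{\cosh u}\,du,\qquad t>-1.
$$

As $a\to0$, dominated convergence gives $\Xi_a(t)\to t(1-\kappa\beta(t))$, and the derivatives converge as well. Hence

$$
\Xi_a(t_*)\to0,\qquad \Xi_a'(t_*)\to x_*:=-\kappa t_*\beta'(t_*),
$$

and $x_*$ has the sign of $t_*$. The lower bound in Cramér's theorem (Dembo and Zeitouni, 1998, Theorem 2.2.3) gives, for every $\zeta>0$,

$$
\Pr\big(|Y/d-a\Xi_a'(t_*)|<\zeta\big)\ge\exp\{-da\,[t_*\Xi_a'(t_*)-\Xi_a(t_*)]-o(d)\}.
$$

Let $\eta_1:=\eta/(3\tau)$ and $a:=(1+\eta_1)\ell/|x_*|$. For small $\ell$ and large $d$, we obtain

$$
\Pr\big(\operatorname{sgn}(t_*)\,Y>(1+\eta_1/2)\ell d\big)\ge e^{-(1+2\eta_1)\tau\ell d}.
$$

Since $\Pr(|Z|>d^2)\le e^{-d^2}$ for large $d$, Lemma 3 gives the claim in both cases. ∎

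### 4.2 Proof details for Proposition 4

Fix $\epsilon\in(0,1/2)$ so small that $\kappa/(1\pm\epsilon)$ lie on the same side of $1$ as $\kappa$, and their exponents are within $\eta$ of $\tau$. Fix $\ell\le\epsilon/16$ so small that Proposition 5 holds for both of these intensities.

Let $d$ be large and put $L:=\ell d$. Let $M$ be one of the numbers $d/(1\pm\epsilon)$, as specified in each step, and assume $p\ge4M$. The constants $C$ below do not depend on $d$ or $p$.

Our window is

$$
w(x):=\left(\frac{\sin(\pi\epsilon x/b)}{\pi\epsilon x/b}\right)^{b},\qquad b:=\lfloor\epsilon M/4\rfloor .
$$

Its Fourier transform is supported in $[-\epsilon/2,\epsilon/2]$. Also $w(0)=1$, $|w|\le1$, and $w\ge1/2$ on $[-1,1]$. Since $|w(x)|\le(M/(4\pi|x|))^b$, we have

$$
|w(x)|\le\theta M^2/x^2\quad\text{for }|x|\ge M/2,\qquad\text{where }\theta:=e^{-\epsilon M/4}\le e^{-2L}. \tag{4}
$$

Given a center $y$, let $I(y):=[y-M/2,y+M/2)$ and $z(x):=e((x-y)/M)$. Let $Z_y$ be the image under $z$ of the nodes in $I(y)$ other than $y$. For deterministic $y$, this is a Poisson process of intensity $\kappa M\,m$. Proposition 5 applies to it with $\kappa/(1\pm\epsilon)$ in place of $\kappa$. Finally, put

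$$
K(x):=\min\Big\{1,\frac{M^2}{\operatorname{dist}(x,p\mathbb Z)^2}\Big\},\qquad f^*(y):=\sum_{l\in\mathbb Z}\frac{\sup_{I(y+lM)}|f|}{1+l^2}.
$$

By (1) and Minkowski's inequality, every $f\in\mathcal T$ satisfies

$$
f^*(y)\le C\|f\|,\qquad\sum_{i=0}^{p-1}f^*(i)^2\le CM\|f\|^2. \tag{5}
$$

**Lemma 4.** *In each part below, $\chi$ is a unimodular function with $\chi(y)=1$ that does not depend on $f$ or $g$.*

*(a) Let $M=d/(1+\epsilon)$. For each $f\in\mathcal T$ there is $g\in\mathcal P_d$ such that $\|g\|_\infty\le Cf^*(y)$ and*

$$
|\chi(x)g(z(x))-w(x-y)f(x)|\le C\theta f^*(y),\qquad x\in I(y).
$$

*(b) Let $M=d/(1-\epsilon)$. For each $g\in\mathcal P_d$ there is $F\in\mathcal T$ such that*

$$
|F(x)-\mathbf 1_{I(y)}(x)\,w(x-y)\chi(x)g(z(x))|\le C\theta\|g\|_\infty K(x-y),\qquad|x-y|\le p/2.
$$

**Step 1: few small eigenvalues for $\kappa>1$.** Take $M=d/(1+\epsilon)$. Call $i\in\{0,\dots,p-1\}$ *bad* if $A_d(Z_i)>e^L$. For every other $i$, Lemma 4(a) gives

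$$
|f(i)|\le e^L\max_{X\cap I(i)}|f|+Ce^L\theta f^*(i).
$$

Suppose that $f\in\mathcal T$ vanishes at all bad integers. Square the last inequality and sum over $i$. Each node lies in at most $M+1$ of the intervals $I(i)$, so (1) and (5) yield

$$
\|f\|^2\le CMe^{2L}\|Rf\|^2+CMe^{2L}\theta^2\|f\|^2.
$$

By (4), the last term is at most $\|f\|^2/2$. The min–max principle now shows that $N(L+C\log L)$ is at most the number of bad integers. By Proposition 5,

$$
\mathbb EN(L+C\log L)\le Cpe^{-(\tau-2\eta)L}. \tag{6}
$$

**Step 2: few small eigenvalues for $\kappa<1$.** Take $M=d/(1-\epsilon)$. Call a node $y$ *good* if $B_d(Z_y)\le e^L$, and *bad* otherwise. The interval $I(y)$ of a good node contains at most $d+1$ nodes. Therefore

$$
\sup_x\sum_{y\text{ good}}K(x-y)\le CM .
$$

For each good $y$, apply Lemma 4(b) to a polynomial attaining $B_d(Z_y)$. We obtain $F_y\in\mathcal T$ with $|F_y(x)|\le Ce^LK(x-y)$ everywhere and

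$$
|F_y(x)-\mathbf 1_{\{x=y\}}|\le C\theta e^LK(x-y),\qquad x\in X.
$$

By (1) and the Schur test, the map $u\mapsto\sum_{y\text{ good}}u_yF_y$ has norm at most $CMe^L$. Its composition with restriction to the good nodes is within $CM\theta e^L\le1/2$ of the identity.

Hence any $u$ supported on the good nodes is interpolated there by some $f\in\mathcal T$ with $\|f\|\le CMe^L\|u\|$. Then

$$
\|u\|^2=\langle Rf,u\rangle\le CMe^L\|u\|\,\|R^*u\|.
$$

So $N(L+C\log L)$ is at most the number of bad nodes. The Mecke formula (Last and Penrose, 2017, Theorem 4.1) shows that this number has expectation $\kappa p\Pr(B_d(Z_0)>e^L)$. Thus (6) holds in this case too.

For the lower bounds, choose $\lfloor p/\lceil M\rceil\rfloor$ integer centers $i$ with disjoint intervals $I(i)$. At each center we run a trial that depends only on $Z_i$. The trials are therefore independent.

**Step 3: the trials for $\kappa>1$.** Take $M=d/(1-\epsilon)$. The trial at $i$ succeeds if there is $g\in\mathcal P_d$ with

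$$
\|g\|_\infty=1,\qquad|g(1)|\ge1/2,\qquad|g|\le e^{-L}\text{ on }Z_i .
$$

By Bernstein's inequality $\|g'\|_\infty\le d\|g\|_\infty$, a polynomial of norm one has modulus at least $1/2$ on an arc of length $1/d$. By rotation invariance, the success probability is at least $\Pr(A_d(Z_i)>e^L)/(2\pi d)$. For large $d$ this is at least $e^{-(\tau+3\eta)L}$.

Call $i$ *crowded* if $T_i:=\sum_{x\in X}K(x-i)>M^2$. Since $\mathbb Ee^{T_i}\le e^{CM}$, this event has probability at most $e^{-M^2/2}\le e^{-4L^2}$.

At a successful center that is not crowded, Lemma 4(b) gives $F\in\mathcal T$ with

$$
|F(i)|\ge1/4,\qquad\|F\|^2\le CM,\qquad\|RF\|\le C_1Me^{-L}.
$$

Let $\Pi$ be the spectral projection of $R^*R$ for the interval $[0,(8C_1Me^{-L})^2]$. Then $\|F-\Pi F\|\le1/8$, so $|(\Pi F)(i)|\ge1/8$ by (1).

Let $\phi_i\in\mathcal T$ represent evaluation at $i$. The last bound gives $\|\Pi\phi_i\|^2\ge1/(CM)$. By (1), the functions $\phi_0,\dots,\phi_{p-1}$ form an orthonormal basis, so $\operatorname{tr}\Pi=\sum_i\|\Pi\phi_i\|^2$. Therefore

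$$
N(L-C\log L)\ge\frac1{CM}\,\#\{\text{successful centers that are not crowded}\}. \tag{7}
$$

**Step 4: the trials for $\kappa<1$.** Take $M=d/(1+\epsilon)$. Let $\mathcal E$ be the event that $|Z_i|\le d$ and there are coefficients $c_\zeta$ satisfying

$$
\max_{\zeta\in Z_i}|c_\zeta|=1,\qquad\Big|\sum_{\zeta\in Z_i}c_\zeta g(\zeta)\Big|\le e^{-L}\|g\|_\infty\quad\text{for all }g\in\mathcal P_d. \tag{8}
$$

Suppose that, after some $\zeta_0\in Z_i$ is rotated to $1$, the remaining points have $B_d>e^L$. Then evaluation at $\zeta_0$ has norm less than $e^{-L}$ on the polynomials vanishing at the remaining points. Extend this functional to $\mathcal P_d$ by the Hahn–Banach theorem. The extension has the form $\sum c_\zeta g(\zeta)$ with $c_{\zeta_0}=1$. Dividing by the largest coefficient gives (8).

When $|Z_i|\le d$, there are at most $d$ such points $\zeta_0$. The Mecke formula therefore gives

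$$
\Pr(\mathcal E)\ge\frac{\kappa M}{d}\big[\Pr(B_d(Z_i)>e^L)-\Pr(|Z_i|\ge d)\big].
$$

We have $\Pr(|Z_i|\ge d)\le e^{-c_1d}$ with $c_1$ independent of $\ell$. This term is negligible if $\ell$ was chosen small enough.

The trial at $i$ succeeds if $\mathcal E$ holds with a coefficient of modulus one at a node within distance $1$ of $i$. By rotation invariance, the success probability is at least $\Pr(\mathcal E)/M$. For large $d$ this is again at least $e^{-(\tau+3\eta)L}$.

On success, put $u_x:=c_{z(x)}\overline{\chi(x)}\,w(x-i)$ for $x\in X\cap I(i)$, and $u_x:=0$ at all other nodes. Then $\|u\|\ge1/2$. By Lemma 4(a), (5) and (8),

$$
\Big|\sum_xu_xf(x)\Big|\le C(e^{-L}+d\theta)\|f\|\le C_1e^{-L}\|f\|,\qquad f\in\mathcal T.
$$

Thus $\|R^*\bar u\|\le2C_1e^{-L}\|u\|$. Let $\Pi$ be the spectral projection of $RR^*$ for $[0,(4C_1e^{-L})^2]$. Then $\|\Pi\bar u\|^2\ge\frac34\|u\|^2$, so the diagonal entries of $\Pi$ indexed by $X\cap I(i)$ sum to at least $3/4$. The intervals are disjoint, and (7) follows. In this case no center needs to be counted as crowded.

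**Step 5: conclusion.** In both cases, (7) and independence give

$$
\mathbb EN(L-C\log L)\ge\frac{p}{CM^2}\big(e^{-(\tau+3\eta)L}-e^{-4L^2}\big),
$$

$$
\Pr\big(N(L-C\log L)=0\big)\le\exp\Big\{-\frac p{2M}e^{-(\tau+3\eta)L}\Big\}+pe^{-4L^2}.
$$

The function $N$ is monotone in $L$, we have $M\asymp L$, and $\eta$ is arbitrary. Hence these bounds and (6), proved for $L\in\ell\mathbb N$, imply the proposition. ∎

### 4.3 Proof details for Theorems 1 and 2 and Corollary 3

Extend the nodes to an infinite i.i.d. sequence. Let $n^\pm$ be Poisson variables with means $(\kappa\pm\eta)p$, independent of the nodes, where $\eta$ is small. Then $n^-\le n\le n^+$ outside an event of exponentially small probability.

Adding nodes can only decrease $N(L)$ when $\kappa>1$, because it increases $R^*R$. It can only increase $N(L)$ when $\kappa<1$, by Cauchy interlacing. Thus, outside the exceptional event, $N(L)$ for $n$ nodes lies between its values for two Poisson processes. The exceptional event contributes $o(p)$ to all expectations. Note also that $\tau$ is continuous in $\kappa$.

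Apply Proposition 4 with $L=s\log p$. If $s>1/\tau$, the bound on the expectation gives $\Pr(N(L)\ge1)\to0$. If $0<s<1/\tau$, the last bound gives $\Pr(N(L)=0)\to0$. Since $N(L)\ge1$ means $\lambda_q\le p^{-2s}$, this proves the first assertion of Theorem 1.

For the second assertion, $\operatorname{tr}\mathbf S=n$ gives $\lambda_1\ge1$. With probability tending to one, no interval $[i,i+1]$ contains more than $\log p$ nodes. In that case (1) gives $\lambda_1\le C\log p$.

For Theorem 2, fix a large $L$ and let $p\to\infty$. The expected empirical distribution gives mass $\mathbb EN(L)/q$ to $[0,e^{-2L}]$. By Proposition 4 and the portmanteau theorem, for any $\eta>0$ and all large $L$,

$$
\nu([0,e^{-2L}))\le e^{-(\tau-\eta)L},\qquad\nu([0,e^{-2L}])\ge e^{-(\tau+\eta)L}.
$$

This proves Theorem 2.

By Theorem 2, $\int x^{-1}d\nu$ is finite if $\tau>2$ and infinite if $\tau<2$. Since $\beta(2)=4/\pi-1$, the first part of Corollary 3 follows.

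Finally, let $\kappa=1$, and add nodes until there are $\lceil(1+\eta)p\rceil$ of them. This changes $\mathbf S$ by a matrix of rank $(\eta+o(1))p$. Theorem 2 for the ratio $1+\eta$ then gives $\nu(\{0\})\le\eta$, and $\eta$ is arbitrary. ∎

## 5 Conclusion

For every limiting aspect ratio other than one, the condition number of a random Vandermonde matrix on the unit circle grows polynomially. The equation $\kappa\beta(t)=1$ determines its exponent, as well as the behavior of the limiting spectral distribution at zero.

We have not identified the factor $p^{o(1)}$ in Theorem 1, or decided whether $\int x^{-1}d\nu$ is finite at $\kappa=\pi/(4-\pi)$. The transition as $n/p\to1$ is also left open. So is the multivariate problem, since our local argument uses zeros of polynomials in one variable.

## Appendix

### Proof of Lemma 1

For distinct $x,y\in\mathbb T$, the Möbius map $z\mapsto(1-z\bar y)/(1-z\bar x)$ sends the unit disc onto a half-plane whose boundary passes through $0$. Its argument therefore ranges over an open interval of length $\pi$. Averaging over $y$, we see that for any probability measure $\mu$,

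$$
h_{\mu,x}(z):=\int\log(1-z\bar y)\,d\mu(y)-\log(1-z\bar x)
$$

maps the disc into an open horizontal strip of width $\pi$.

A function $G\in\mathcal G$ is the boundary real part of $h(z):=\bar G+h_{\mu,x}(rz)$. A function $G\in\mathcal G'$ is the boundary real part of $h:=\bar G+h_{\tilde\mu,1}$, where $\tilde\mu$ is the convolution of $\mu$ with the Poisson kernel of radius $r$. In the second case $\operatorname{Re}h\ge0$, because $\operatorname{Re}h$ is the Poisson integral of $G\ge0$. After adding an imaginary constant, in both cases we have $|\operatorname{Im}h|<\pi/2$ and $\operatorname{Re}h(0)=\bar G$.

For $|v|<\pi/2$, let $\xi_v$ have the symmetric density

$$
\frac1\pi\operatorname{Re}\operatorname{sech}(s-\mathrm iv)=\frac1\pi\,\frac{\cos v\cosh s}{\sinh^2s+\cos^2v},\qquad s\in\mathbb R.
$$

Integration gives $\Pr(|\xi_v|>s)=\frac2\pi\arctan(\cos v/\sinh s)$ for $s>0$, which is largest at $v=0$. Hence

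$$
\mathbb Ee^{-t|\xi_v|}\ge\beta(t)\quad(t>0),\qquad\mathbb Ee^{t|\xi_v|}\le\beta(-t)\quad(0<t<1).
$$

For either of the odd functions $\psi$ used below, define

$$
H(\omega):=\frac1\pi\int\psi(s)\operatorname{Re}\operatorname{sech}(s-\omega)\,ds,\qquad|\operatorname{Im}\omega|<\pi/2.
$$

This function is harmonic in the strip and odd in $\operatorname{Re}\omega$. For $u\ge0$, the symmetry of $\xi_v$ gives

$$
H(u+\mathrm iv)=\mathbb E\psi(u+\xi_v)=\tfrac12\,\mathbb E\int_{-u}^u\psi'(|\xi_v|+s)\,ds. \tag{9}
$$

For (a), take $\psi(u)=\operatorname{sgn}(u)(1-e^{-t|u|})$, so that $\psi'(s)=te^{-t|s|}$. Among intervals of length $2u$, the integral of $\psi'$ is largest on the centered one. Also $\psi'(|\xi|+s)\ge e^{-t|\xi|}\psi'(s)$. Thus (9) gives

$$
\beta(t)\psi(u)\le H(u+\mathrm iv)\le\psi(u),\qquad u\ge0.
$$

By oddness, $H\le0$ when $u\le0$. So $H(\omega)\le\psi((\operatorname{Re}\omega)_+)$ throughout the strip. The mean value property of $H\circ h$ yields

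$$
\int\psi(G_+)\,dm\ge H(h(0))\ge\beta(t)\psi(\bar G).
$$

For (b), take $\psi(u)=\operatorname{sgn}(u)(e^{t|u|}-1)$. The same two comparisons are reversed, and give $\psi(u)\le H(u+\mathrm iv)\le\beta(-t)\psi(u)$ for $u\ge0$. For $\rho<1$, it follows that

$$
\int\psi(\operatorname{Re}h(\rho z))\,dm(z)\le H(h(0))\le\beta(-t)\psi(\bar G).
$$

Let $\rho\uparrow1$ and apply Fatou's lemma. ∎

### Proof of Lemma 2

Write $W_{y,x}:=k(\cdot,y)-k(\cdot,x)$. This function has total variation at most $4\Lambda$.

(a) Fix $x\in\mathbb T$. Let $\alpha$ range over the vectors in $[0,1]^Z$ whose entries sum to $d+1$. By the minimax theorem,

$$
\min_\alpha\max_\mu\Big\{-\sum_Z\alpha_zW_{\mu,x}(z)\Big\}=\max_\mu\min_\alpha\Big\{-\sum_Z\alpha_zW_{\mu,x}(z)\Big\}.
$$

The inner minimum on the right is minus the sum of the $d+1$ largest values of $W_{\mu,x}$ on $Z$. If $-a$ is the smallest of those values, the minimum equals $(d+1)a-\sum_Z(a+W_{\mu,x})_+$. Hence the common value is at most the supremum in the statement, which we denote by $\Sigma$.

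Take an optimal $\alpha$ and list the points of $Z$ in circular order. Select a point whenever the integer part of the partial sum of $\alpha$ increases. This gives a set $Z_0\subset Z$ of size $d+1$, such that the partial sums of $\mathbf 1_{Z_0}-\alpha$ have modulus at most one. Summation by parts then gives

$$
\sum_{z\in Z_0}[k(z,x)-k(z,y)]\le\Sigma+4\Lambda\qquad\text{for all }y\in\mathbb T. \tag{10}
$$

For $y\in Z_0$, let $l_y$ be the corresponding Lagrange polynomial on $Z_0$. Since $\log|x-z|\le k(z,x)$ and $k(y,x)\ge k(y,y)$, inequality (10) implies

$$
\log|l_y(x)|=\sum_{z\in Z_0\setminus\{y\}}\log\frac{|x-z|}{|y-z|}\le\Sigma+4\Lambda+\frac12\sum_{z\in Z_0\setminus\{y\}}\log\Big(1+\frac{\delta^2}{|y-z|^2}\Big).
$$

Within each half-circle starting at $y$, the $j$-th point is at Euclidean distance at least $2js/\pi$ from $y$. The last term is therefore at most

$$
\int_0^\infty\log\Big(1+\frac{\pi^2\delta^2}{4s^2u^2}\Big)du=\frac{\pi^2\delta}{2s}.
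$$

If $g\in\mathcal P_d$ and $|g|\le1$ on $Z$, then $|g(x)|\le\sum_y|l_y(x)|$. Since $x$ was arbitrary, (a) follows.

(b) Let $\alpha$ range over the nonnegative measures on $\mathbb T$ of mass $d':=d-|Z|$. Put $a_\mu:=-\min W_{\mu,1}$ and $G_\mu:=a_\mu+W_{\mu,1}+\varrho\in\mathcal G'$. The minimax theorem gives

$$
\min_\alpha\max_\mu\Big\{\sum_Z(W_{\mu,1}+\varrho)+\int W_{\mu,1}\,d\alpha\Big\}=\max_\mu\Big\{\sum_ZG_\mu-da_\mu\Big\}.
$$

Here $\bar G_\mu=a_\mu+\delta'$. So the right side exceeds the supremum in the statement by at most $\delta d$.

Replace an optimal $\alpha$ by unit masses at its quantiles $y_1,\dots,y_{d'}$. The distribution function changes by at most one, so each integral $\int W_{y,1}\,d\alpha$ changes by at most $4\Lambda$. The polynomial

$$
g(z):=\prod_{\zeta\in Z}(z-\zeta)\prod_{j=1}^{d'}(1-rz\bar y_j)
$$

belongs to $\mathcal P_d$ and vanishes on $Z$. For every $y\in\mathbb T$,

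$$
\log\frac{|g(y)|}{|g(1)|}\le\sum_Z(W_{y,1}+\varrho)+\sum_jW_{y,1}(y_j).
$$

Thus $g/g(1)$ satisfies the required bound. ∎

### Proof of Lemma 3

Let $v(z):=\mathrm i\sinh a\,(z+1)/(z-1)$, so that $v(e^{\mathrm i\varphi})=\sinh a\cot(\varphi/2)$. Extend $G_a$ to $\mathbb C\setminus\{1\}$ as $\log|v+\sqrt{v^2-1}|$, taking the branch that makes this nonnegative. Let $\mu$ be the measure on $\mathbb T$ whose image under $v$ is the arcsine law on $[-1,1]$.

The logarithmic potential of the arcsine law is $\log|v+\sqrt{v^2-1}|-\log2$. Also,

$$
|v(\zeta)-v(y)|=\frac{2\sinh a\,|\zeta-y|}{|\zeta-1|\,|y-1|}.
$$

These two facts give

$$
G_a(\zeta)=a+\int\log|\zeta-y|\,d\mu(y)-\log|\zeta-1|,
$$

where the constant is identified from $G_a(0)=a$. Consequently, every polynomial $g$ with $g(1)\ne0$ satisfies

$$
\int\log|g|\,d\mu-\log|g(1)|=\sum_{g(\zeta)=0}(G_a(\zeta)-a), \tag{11}
$$

with zeros counted by multiplicity. Since $G_a\ge0$, this proves the bound for $B_d$.

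Now suppose that $A:=A_d(Z)<\infty$. By the Hahn–Banach theorem, there are coefficients with $\sum|c_\zeta|\le A$ such that $g(1)=\sum_Zc_\zeta g(\zeta)$ for all $g\in\mathcal P_d$. Consider

$$
Q(z):=(z-1)\Big[\frac1{z-1}-\sum_{\zeta\in Z}\frac{c_\zeta}{z-\zeta}\Big].
$$

We have $Q(1)=1$, and expansion at infinity gives $Q(z)=O(z^{-d-1})$. So $Q$ is a polynomial of degree at most $|Z|-d-1$ divided by $\prod_Z(z-\zeta)$. Applying (11) to the numerator and the denominator gives

$$
\int\log|Q|\,d\mu\ge(d+1)a-\sum_ZG_a\ge Y.
$$

On $\mathbb T$ we have $|Q(y)|\le4A\sum_Z|y-\zeta|^{-1}$, because $A\ge1$. By Jensen's inequality,

$$
\int\log|Q|\,d\mu\le\log(4A)+3\log\sum_{\zeta\in Z}\int|y-\zeta|^{-1/3}d\mu(y).
$$

The density of $\mu$ has only two singularities, both of inverse square root type. The last integrals are therefore bounded uniformly in $\zeta$, which proves the bound for $A_d$. ∎

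### Proof of Lemma 4

(a) The function $x\mapsto w(x-y)f(x)$ has Fourier transform supported in $[-\epsilon/2,1+\epsilon/2]$. By Poisson summation, its periodization

$$
\sum_{l\in\mathbb Z}w(x-y+lM)f(x+lM)
$$

is a trigonometric polynomial whose frequencies are multiples of $1/M$ in that interval. There are at most $d+1$ such multiples. So the periodization has the form $\chi(x)g(z(x))$, with $g\in\mathcal P_d$ and $\chi$ a fixed character of $x-y$. For $x\in I(y)$ and $l\ne0$, inequality (4) gives $|w(x-y+lM)|\le4\theta/l^2$. Both bounds follow.

(b) Put $\chi(x):=e(\epsilon(x-y)/2)$ and $u(x):=w(x-y)\chi(x)g(z(x))$ for $x\in\mathbb R$. The Fourier transform of $u$ is continuous and supported in $[0,1]$, so it vanishes at $1$. Hence $F(x):=\sum_lu(x+lp)$ belongs to $\mathcal T$.

Let $|x-y|\le p/2$. By (4), each term with $l\ne0$ has modulus at most $4\theta\|g\|_\infty K(x-y)/l^2$. If $x\notin I(y)$, the term with $l=0$ has modulus at most $4\theta\|g\|_\infty K(x-y)$. Summing these bounds completes the proof. ∎

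## References

Baernstein, A. (1978). Some sharp inequalities for conjugate functions. *Indiana Univ. Math. J.* 27.

Barnett, A. H. (2022). How exponentially ill-conditioned are contiguous submatrices of the Fourier matrix? *SIAM Review* 64.

Bass, R. F. and Gröchenig, K. (2004). Random sampling of multivariate trigonometric polynomials. *SIAM J. Math. Anal.* 36.

Bass, R. F. and Gröchenig, K. (2010). Random sampling of bandlimited functions. *Israel J. Math.* 177.

Batenkov, D., Demanet, L., Goldman, G. and Yomdin, Y. (2020). Conditioning of partial nonuniform Fourier matrices with clustered nodes. *SIAM J. Matrix Anal. Appl.* 41.

Beurling, A. (1989). *Collected Works*, Vol. 2: *Harmonic Analysis*. Birkhäuser.

Burstein, W., Iosevich, A. and Krause, B. (2026). Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.

Cohen, A., Davenport, M. A. and Leviatan, D. (2013). On the stability and accuracy of least squares approximations. *Found. Comput. Math.* 13.

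Davis, B. (1974). On the weak type (1,1) inequality for conjugate functions. *Proc. Amer. Math. Soc.* 44.

Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.

Gröchenig, K., Pötscher, B. M. and Rauhut, H. (2007). Learning trigonometric polynomials from random samples and exponential inequalities for eigenvalues of random matrices. Preprint.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Li, W. and Liao, W. (2021). Stable super-resolution limit and smallest singular value of restricted Fourier matrices. *Appl. Comput. Harmon. Anal.* 51.

Moitra, A. (2015). Super-resolution, extremal functions and the condition number of Vandermonde matrices. *Proc. 47th ACM STOC*.

Nordio, A., Chiasserini, C.-F. and Viterbo, E. (2007). Bandlimited field reconstruction for wireless sensor networks. Preprint.

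Onatski, A. and Kargin, V. (2024). The smallest singular value of large random rectangular Toeplitz and circulant matrices. arXiv:2412.17091.

Rakhmanov, E. A. (1996). Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable. *Sb. Math.* 187.

Ryan, Ø. and Debbah, M. (2009). Asymptotic behavior of random Vandermonde matrices with entries on the unit circle. *IEEE Trans. Inform. Theory* 55.

Tucci, G. H. and Whiting, P. A. (2011). Eigenvalue results for large scale random Vandermonde matrices with unit complex entries. *IEEE Trans. Inform. Theory* 57.

Tucci, G. H. and Whiting, P. A. (2014). Asymptotic behavior of the maximum and minimum singular value of random Vandermonde matrices. *J. Theoret. Probab.* 27.
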